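# Optimal pre-computed approximation of the Kalman–Bucy filter for semi-Markov jump linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the Kalman–Bucy filter of an $n$-dimensional semi-Markov jump linear system by a filter that reads its gains from a finite table. With $M$ entries per mode and a clock step $\delta$, the mean square error on a finite horizon is $O(M^{-2/d}+\delta^2)$, where $d=n(n+1)/2$. The number of jumps is not truncated, and the sojourn times need not have densities. Both exponents are optimal for almost every system. With nondegenerate state noise and a detectability condition of order three, the same bound holds uniformly over all times. For lower orders we determine the optimal exponent of $M^{-1/d}+\delta$. For irreducible Markov chains and nondegenerate noise, finite tables converge uniformly in time whenever the Kalman–Bucy filter itself has bounded mean square error. Irreducibility cannot be dropped.

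## 1 Introduction

When the mode of a jump linear system is observed, the best linear estimator of its state is the Kalman–Bucy filter (KBF) [10]. Its gain depends on the whole history of the mode through a Riccati equation, so it cannot be stored in advance. This paper asks how much accuracy is lost if the gain must be read from a finite table.

Several pre-computable filters are known. The gain of Fragoso and Costa [6] depends only on time and on the current mode, and is in general suboptimal. In discrete time, Smith and Seiler [13] let the gain depend on a finite history of packet losses. Costa and de Saporta [4] let it depend on a clustered history of the chain, with a number of gains that is exponential in the horizon; see also [3].

The closest work is that of de Saporta and Costa [5]. They quantize each of the first $k$ sojourn times with $\nu$ points and store a tree of up to order $\nu^k$ Riccati solutions. For Lipschitz sojourn distribution functions, their main result [5, Theorem 4.12] gives a mean square error of order $\nu^{-2}+\delta$. It holds only before the $(k+1)$-th jump and before a fixed horizon $T$, and its constant grows with $k$ and $T$. They single out the growth of the tree as the limitation of the method. They suggest quantizing the Riccati solution itself, and anticipate a curse of dimensionality.

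We take up this suggestion and store short pieces of Riccati orbits, which are reused indefinitely. The results are as follows.

- On a finite horizon, under weaker hypotheses than those of [5], the error is $O(M^{-2/d}+\delta^2)$. There is no restriction on the number of jumps, and the supremum over time is inside the expectation (Theorem 4.8).
- Under a detectability condition of order $m\ge1$, one table serves for all times, with error $O((M^{-1/d}+\delta)^{\min(2,m-1)})$. The exponent can be taken positive even for $m=1$ (Theorem 4.9). For irreducible Markov chains, the condition means exactly that the KBF covariance has bounded $m$-th moment.
- The rate $M^{-2/d}+\delta^2$ is optimal for almost every system. The lower bound in $M$ also applies to the scheme of [5], so the curse of dimensionality is unavoidable (Theorem 5.2). The exponent $\min(2,m-1)$ is optimal for every $m$ (Example 5.3).

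To our knowledge, neither a rate uniform in time nor a matching lower bound was previously available.

Some tools are borrowed. Monotonicity and concavity of the Riccati flow are classical. Its contraction in relative metrics goes back to Bougerol [2] and to Liverani and Wojtkowski [12]; see Gaubert and Qu [7]. Our drift argument is in the spirit of Guo [11]. Finite automata approximating stable switched flows appear in [8]. The lower bound combines the volume argument of quantization theory [9] with differentiation in the switching times, as in [1].

Section 2 states the problem and Section 3 constructs the filter. Section 4 proves convergence, Section 5 contains the lower bounds and examples, and Section 6 lists what remains open.

## 2 Problem setting

Let $\mathbb S$ be the space of symmetric $n\times n$ matrices, of dimension $d=n(n+1)/2$, with the semidefinite order. A prime denotes transposition and $\|\cdot\|$ is the operator norm. Put
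$$V(p)=\max(1,\|p\|),\qquad |X|_p=\|p^{-1/2}Xp^{-1/2}\|\quad(p>0).$$
We write $u\lesssim v$ for $u\le cv$. Constants $c>0$ may change from line to line. They never depend on $M$, $\delta$, the precision $\epsilon$, or the running time.

Let $\theta$ be a right-continuous semi-Markov process on a countable set $\mathcal S$, with filtration $(\mathcal F_t)$. Its jump times are $T_k$, with $T_0=0$, and $S_k=T_k-T_{k-1}$. The sojourn time in mode $i$ has distribution function $F_i$, and $N(s,t)$ is the number of jumps in $(s,t]$. The system is
$$dx=A_\theta x\,dt+E_\theta\,dw,\qquad dy=C_\theta x\,dt+D_\theta\,dv .$$
Here $w,v$ are standard Wiener processes, $x(0)\in\mathbb R^n$ has variance $p_0$, and $\theta,w,v,x(0)$ are independent. Set $Q_i=E_iE_i'$, $W_i=D_iD_i'>0$ and $G_i=C_i'W_i^{-1}C_i$.

A locally bounded $(\mathcal F_t)$-adapted gain $\widetilde K$ defines the filter
$$d\widetilde x=A_\theta\widetilde x\,dt+\widetilde K(dy-C_\theta\widetilde x\,dt),\qquad \widetilde x(0)=\mathbb E\,x(0).$$
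The KBF $\widehat x$ corresponds to $K=PC_\theta'W_\theta^{-1}$, where
$$\dot P=R(P,\theta),\quad P(0)=p_0,\qquad R(p,i)=A_ip+pA_i'+Q_i-pG_ip.\tag{1}$$
We denote by $\phi_i(p,t)$ the flow of $R(\cdot,i)$. We denote by $\Phi_{t,s}(p)$ the solution at time $t$ of the switching equation started from $p$ at time $s$.

**Assumption 2.1.** The matrices $A_i,C_i,D_i,E_i,W_i^{-1}$ are bounded uniformly in $i$, and $\sup_iF_i(u)<1$ for some $u>0$.

This assumption is in force throughout, and is automatic when $\mathcal S$ is finite. Given the past, each new sojourn exceeds $u$ with probability bounded below. Hence, given $\mathcal F_t$, the variable $N(t,t+\tau)-1$ is dominated by a negative binomial variable. For every $\tau$ there is therefore $\zeta>0$ such that
$$\mathbb E[e^{\zeta N(t,t+\tau)}\mid\mathcal F_t]\lesssim1 .\tag{2}$$

The second assumption is needed only on the infinite horizon.

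**Assumption 2.2 (order $m\ge1$).** One has $p_0>0$ and $Q_i\ge qI$ for some $q>0$. There exist $\tau>0$, $\kappa\ge1$ and $\rho\in(0,1)$ such that, for all $t\geq0$,
$$\mathbb E[\xi_t^m\mid\mathcal F_t]\le\rho,\qquad \xi_t=\|\Phi_{t+\tau,t}(\kappa I)\|/\kappa .$$

It says that a large covariance shrinks on average. Proposition 4.2 gives criteria for it.

**Definition 2.3.** A *table filter* of size $M$ and clock step $\delta$ has, for each mode $i$, a set $\mathcal T_i$ of at most $M$ entries. An entry $e$ carries a duration $h_e\in\{\delta,2\delta,\dots\}$ and, for each mode $j$, a gain $K_{e,j}$ and a successor in $\mathcal T_j$. The initial entry belongs to $\mathcal T_{\theta(0)}$. An entry of $\mathcal T_i$ is kept until its duration has elapsed or the sampled mode
$$\bar\theta(t)=\theta(\delta\lfloor t/\delta\rfloor)$$
differs from $i$. It is then replaced by its successor for the current sampled mode. While the entry is $e$, the gain is $\widetilde K(t)=K_{e,\theta(t)}$.

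Thus $M$ counts every stored time point, and no Riccati equation is solved on line. As in [5], the gain may use the current mode, but the table is updated only on the clock.

## 3 Approximate Kalman–Bucy filter

Throughout this section $\delta\le\epsilon$, where $\epsilon$ is a small precision parameter.

### 3.1 Discretization of a flow

Rounding to a grid of mesh $\epsilon$ at every clock step would accumulate an error of order one or more. Storing a separate orbit for each grid point would take about $\epsilon^{-d-1}$ entries. The next lemma avoids both losses.

A *string* for a flow $\phi$ is a finite sequence of entries $e=(p_e,h_e)$, with $h_e$ a positive multiple of $\delta$, in which the follower of $e$ has value $\phi(p_e,h_e)$.

**Lemma 3.1.** *Let $B\subset B'$ be concentric closed balls of radii $b$ and $2b$ in a normed space of dimension $d$. Let $f$ be an $\omega$-Lipschitz vector field on $B'$ with $|f|\le\omega b$ and flow $\phi$. Put $t_0=1/(20\omega)$ and $\ell=\epsilon\omega b$, and suppose $\epsilon\le t_0$. There is a family of strings, with at most $4(9/(\epsilon\omega))^d$ entries in all, such that:*

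*(a) $\phi(p_e,s)\in B'$ and $|\phi(p_e,s)-p_e|\le3\ell$ for $0\le s\le h_e$;*

*(b) every $p\in B$ is within $4\ell$ of the value of an entry from which the string runs for a time at least $t_0$.*

*Proof.* For $p\in B$ and $|s|\le4t_0$, the orbit stays in $B'$, and Gronwall's lemma gives $|f(\phi(p,s))-f(p)|\le|f(p)|/2$. On this range of times,
$$\tfrac12|f(p)|\,|s-s'|\le|\phi(p,s)-\phi(p,s')|\le\tfrac32|f(p)|\,|s-s'|.\tag{3}$$

Choose $p_1,p_2,\dots\in B$ successively, with $p_j$ at distance at least $\ell$ from the arcs $\phi(p_k,[-t_0,t_0])$, $k<j$, until no choice is left. Put $v_j=|f(p_j)|$ and $u_j=\min(t_0,\ell/v_j)$.

Mark the points $\phi(p_j,s)$ with $s\in[0,t_0]$ a multiple of $\ell/v_j$ (only $s=0$ if $v_j=0$). Arc $j$ has at least $t_0/u_j$ marks, and they are $\ell/2$-separated by (3). For $k<j$ and $s,s'\in[0,t_0]$, Gronwall's lemma applied backward gives
$$|\phi(p_j,s)-\phi(p_k,s')|\ge\tfrac12|p_j-\phi(p_k,s'-s)|\ge\ell/2 .$$
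So all marks are $\ell/2$-separated, and comparison of volumes yields $\sum_jt_0/u_j\le(1+8b/\ell)^d\le(9/(\epsilon\omega))^d$.

Let $h_j=\delta\lceil u_j/\delta\rceil\le2t_0$. String $j$ consists of the entries $(\phi(p_j,s),h_j)$ with $s=-t_0,-t_0+h_j,\dots$ and $s<2t_0$. It has at most $4t_0/u_j$ entries and ends at a time in $[2t_0,4t_0)$. Since $v_jh_j\le\ell+\delta\omega b\le2\ell$, (3) gives (a).

By maximality, each $p\in B$ is within $\ell$ of some $\phi(p_j,s)$ with $|s|\le t_0$. The entry in use at time $s$ satisfies (b). □

### 3.2 Pre-computation of the tables

Each of our two tables consists of strings for the flows $\phi_i$. It comes with a set $\mathcal P\subset\mathbb S$, a point $p_*\in\mathcal P$, and maps $\pi_i:\mathcal P\to\mathcal T_i$.

**Finite horizon.** Choose a constant $L>0$ such that $\|P(t)\|\le L/2$ on $[0,T]$ for every path of $\theta$ (Lemma 4.1). Let $\mathcal P=B=\{\|p\|\le L\}$ and $p_*=0$. Apply Lemma 3.1 to each $R(\cdot,i)$, with a common $\omega$, and let $\pi_i(p)$ be an entry given by (b). Then $\#\mathcal T_i\lesssim\epsilon^{-d}$.

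**Infinite horizon.** Under Assumption 2.2, fix $a\in(0,1]$ so small that $p_0\ge aI$ and $R(aI,i)\ge0$ for all $i$. Fix $\beta\in(0,1/2]$ and put
$$L=\epsilon^{-1/(1+3\beta)},\qquad\mathcal P=\{p\ge aI:\|p\|\le L\},\qquad p_*=aI,$$
$$\omega_i(p)=V(p)^{1/2+\beta}+\operatorname{tr}(pG_i)\lesssim V(p).$$
Note that $\epsilon L\to0$ as $\epsilon\to0$.

Let $\Gamma\subset\mathcal P$ be a maximal set whose square roots are $\sqrt a/20$-separated. It has $\lesssim2^{kd/2}$ points with $V(\gamma)\le2^k$. For each $p\in\mathcal P$ there is $\gamma\in\Gamma$ with $|(p^{1/2}-\gamma^{1/2})x|\le|\gamma^{1/2}x|/20$ for all $x$, and hence $|p-\gamma|_\gamma\le1/8$.

In the coordinates $\gamma^{-1/2}p\gamma^{-1/2}$, the field $R(\cdot,i)$ is a Riccati field with coefficients
$$\gamma^{-1/2}A_i\gamma^{1/2},\qquad\gamma^{-1/2}Q_i\gamma^{-1/2},\qquad\gamma^{1/2}G_i\gamma^{1/2}.$$
All three have norm $\lesssim\omega_i(\gamma)$. So Lemma 3.1 applies in the norm $|\cdot|_\gamma$, with centre $\gamma$, $b=1/4$ and $\omega=c\,\omega_i(\gamma)$. Let $\mathcal T_i$ be the disjoint union of the resulting strings over $\gamma\in\Gamma$. Then
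$$\#\mathcal T_i\lesssim\sum_{\gamma}\big(\epsilon V(\gamma)^{1/2+\beta}\big)^{-d}\lesssim\epsilon^{-d}\sum_{k\ge0}2^{-k\beta d}\lesssim\epsilon^{-d}.$$

Define $\pi_i(p)$ by applying (b) to $p+4\ell\gamma$, which lies in $B$ because $4\ell\le1/20$. The entry $e=\pi_i(p)$ satisfies
$$p\le p_e\le(1+c\epsilon\omega_i(p))\,p.\tag{4}$$
A string with centre $\gamma$ stays between $\gamma/2$ and $3\gamma/2$. Along it, $V\le3L/2$ and $\omega_i$ is comparable to $\omega_i(\gamma)$. From $\pi_i(p)$ it runs for a time $\gtrsim1/\omega_i(\gamma)$.

### 3.3 On-line approximation

The initial entry is $\pi_{\theta(0)}(p_0)$, and the gains are $K_{e,j}=p_eC_j'W_j^{-1}$. The successor of $e\in\mathcal T_i$ for mode $j$ is:

1. the follower of $e$, if $j=i$ and $e$ has one;
2. otherwise $\pi_j(p_e)$, if $p_e\in\mathcal P$ (a *rounding*);
3. otherwise $\pi_j(p_*)$ (a *reset*).

While an entry $e\in\mathcal T_i$, entered at time $t_e$, is in use, put
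$$\widetilde P(t)=p_e,\qquad\widehat P(t)=\phi_i(p_e,t-t_e).$$
Between roundings and resets, $\widehat P$ solves the Riccati equation driven by $\bar\theta$.

Each change of $\bar\theta$, and each clock cell on which $\bar\theta\not\equiv\theta$, requires its own jump of $\theta$. Thus, on $(s,t]$,
$$\#\{\text{changes of }\bar\theta\}\le1+N(s,t),\qquad\operatorname{Leb}\{\bar\theta\ne\theta\}\le\delta(1+N(s,t)).\tag{5}$$

## 4 Convergence of the approximation procedure

We first recall the order properties of the Riccati flow. We then estimate the error in the gains, and finally the error in the trajectories.

### 4.1 Regularity of the solutions of Riccati equations

We use two identities, in which the mode is omitted. For a scalar $\lambda$, any gain $\widetilde K$, $\widetilde A=A-\widetilde KC$ and $K_X=XC'W^{-1}$,
$$R(\lambda X)=\lambda R(X)+(1-\lambda)Q+\lambda(1-\lambda)XGX,\tag{6}$$
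$$R(X)=\widetilde AX+X\widetilde A'+Q+\widetilde KW\widetilde K'-(\widetilde K-K_X)W(\widetilde K-K_X)'.\tag{7}$$

**Lemma 4.1.** *If $\dot X\le R(X,\theta)$, $\dot Y\ge R(Y,\theta)$ and $X(s)\le Y(s)$, then $X\le Y$ after time $s$. On positive semidefinite matrices, $\Phi_{t,s}$ is monotone and concave, and $\Phi_{t,s}(\lambda p)\le\lambda\Phi_{t,s}(p)$ for $\lambda\ge1$. For bounded $t-s$, one has $\|\Phi_{t,s}(p)\|\lesssim V(p)$.*

*Proof.* With $F=A_\theta-\frac12(X+Y)G_\theta$, one has $\frac d{dt}(Y-X)\ge F(Y-X)+(Y-X)F'$. This proves the comparison. Since $R$ is concave, convex combinations of solutions are subsolutions, which gives concavity. The scaling inequality follows from (6). The growth bound follows by dropping the quadratic term. □

In particular $P\ge aI$ under Assumption 2.2. By (4), the infinite-horizon table also satisfies $\widetilde P\geq aI$ and $\widehat P\ge aI$.

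**Proposition 4.2.**

*(i) If Assumption 2.2 holds with order $m$, then $\sup_t\mathbb E\|P(t)\|^m<\infty$, and the assumption also holds with some order $m_*>m$.*

*In (ii) and (iii), let $\mathcal S$ be finite, $p_0>0$ and $Q_i>0$ for all $i$.*

*(ii) If $\theta$ is an irreducible Markov chain and $\sup_t\mathbb E\|P(t)\|^m<\infty$, then Assumption 2.2 holds with order $m$.*

*(iii) If every pair $(C_i,A_i)$ is observable, then Assumption 2.2 holds with every order, whatever the sojourn laws.*

*Proof.* (i) By Lemma 4.1, $\xi_t$ is bounded by a constant and
$$V(\Phi_{t+\tau,t}(p))^k\le\xi_t^kV(p)^k+c\qquad(k\ge1\text{ fixed}).\tag{8}$$
Iterating (8) gives the moment bound. The boundedness of $\xi_t$ allows a small increase of the order.

(ii) For small $b>0$, the map $u\mapsto buI$ is a subsolution on $[0,1]$, so $\Phi_{s+1,s}(0)\ge bI$. Put $X_{t,s}=\Phi_{t,s}(bI)-\Phi_{t,s}(0)\ge0$. For integer $t$,
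$$\sum_{s=1}^tX_{t,s}\le\sum_{s=1}^t\big(\Phi_{t,s-1}(0)-\Phi_{t,s}(0)\big)\le P(t).$$
Hence $\sum_{s=1}^t\mathbb E(\operatorname{tr}X_{t,s})^m\lesssim1$. The probabilities $\mathbb P(\theta(s)=i)$, $s\ge1$, are bounded below. The Markov property therefore gives $\sum_{u\ge0}\mathbb E_i\|X_{u,0}\|^m<\infty$ for each initial mode $i$.

Choose an integer $\tau\ge1$ with $\max_i\mathbb E_i\|X_{\tau,0}\|^m\le(b/4)^m$. By concavity, for $\kappa\ge b$,
$$\Phi_{\tau,0}(\kappa I)\le\Phi_{\tau,0}(0)+(\kappa/b)X_{\tau,0}.$$
So $\mathbb E_i\xi_0^m\le2^{-m}$ for large $\kappa$.

(iii) Under observability, the least squares estimator on $[0,u]$ has an error that does not depend on $x(0)$. Hence $\sup_{p\ge0,\,i}\|\phi_i(p,u)\|<\infty$ for each $u>0$. Take $\tau=1$. If $N(t,t+1)\le k$, some sojourn covers a subinterval of length $1/(k+1)$, so $\xi_t\le c_k/\kappa$. Otherwise $\xi_t\lesssim1$ uniformly in $\kappa$, and this case has conditional probability $\lesssim e^{-\zeta k}$ by (2). Choose $k$ large, then $\kappa$ large. □

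### 4.2 Error derivation for gain matrices

**Lemma 4.3.** *The finite-horizon table satisfies $\sup_{t\le T}\|\widetilde P(t)-P(t)\|\lesssim\epsilon(1+N(0,T))$.*

*Proof.* Write $N=N(0,T)$. A rounding without a change of $\bar\theta$ ends a run of length at least $t_0$. By (5), there are thus $\lesssim1+N$ roundings. Each moves $\widehat P$ by $\lesssim\epsilon$, and $\|\widetilde P-\widehat P\|\lesssim\epsilon$. All these matrices have norm at most $2L$. So (5) and Gronwall's lemma give the bound before the first reset.

If a reset occurs at $\sigma\le T$, then $\|\widetilde P(\sigma-)-P(\sigma)\|\ge L/2$, which forces $\epsilon(1+N)\gtrsim L$. The bound then persists, because $\|\widetilde P-P\|\le3L$. □

The rest of this subsection concerns the infinite-horizon table. Fix $m_*>1$ for which Assumption 2.2 holds, and take $\beta$ such that
$$k_0:=1+2\beta\le m_*.$$
We take $\epsilon$ sufficiently small, and $o(1)$ refers to $\epsilon\to0$, uniformly in time and in the path. Write $\widehat V=V(\widehat P)$ and $\widehat\omega=\omega_{\bar\theta}(\widehat P)$.

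We collect all relative errors in one random measure $\mu$ on $[0,\infty)$. It has density
$$\dot\mu=c_0\big(\epsilon\widehat\omega^2+\widehat V\mathbf 1_{\{\bar\theta\ne\theta\}}\big)$$
and an atom $c_0\epsilon$ at $0$. At each rounding or reset time $t$, it has an atom $c_0\epsilon\widehat V(t-)$ if $\bar\theta$ changes, and $c_0\epsilon\widehat\omega(t-)$ otherwise.

We have $|R(p,i)|_p\lesssim V(p)$ for $p\geq aI$, as well as $|\widetilde P-\widehat P|_{\widehat P}\lesssim\epsilon\widehat\omega$ and $\epsilon\widehat V=o(1)$. So, for a large constant $c_0$, between atoms,
$$\big|\tfrac d{dt}\widehat P-R(\widehat P,\theta)\big|_{\widehat P}+\big|(\widetilde P-\widehat P)G_\theta(\widetilde P-\widehat P)\big|_{\widehat P}\le\dot\mu.\tag{9}$$
At an atom, (4) gives
$$e^{-\mu\{t\}}X\le\widehat P(t)\le e^{\mu\{t\}}X,\tag{10}$$
where $X=\widehat P(t-)$ at a rounding, $X=aI$ at a reset, and $X=p_0$ at time $0$.

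Let $J(s,t)$ be the number of resets in $(s,t]$.

**Lemma 4.4.** *Let $0\le t-s\le\tau$. Write $\mu=\mu(s,t]$, $N=N(s,t)$, $J=J(s,t)$, $U=\widehat V(s)$ and $\overline V=\sup_{[s,t]}\widehat V$.*

*(a) One has $\overline V\lesssim e^\mu U$. If $J=0$, then $\widehat P(t)\le e^\mu\Phi_{t,s}(\widehat P(s))$.*

*(b) If $J\ge1$, then $\widehat V(t)\lesssim e^\mu$ and $(L/c_1)^J\le e^\mu U$, for a constant $c_1$.*

*(c) $\int_s^t\operatorname{tr}(\widehat PG_\theta)\,du\lesssim1+\log U+\mu$.*

*(d) $\mu\lesssim\epsilon\overline V^{k_0}(1+N)\lesssim L^{-\beta}(1+N)$.*

*Proof.* Until the first reset, (6), (9) and (10) show that $e^{-\mu(s,u]}\widehat P(u)$ is a subsolution whose jumps are nonpositive. After a reset at $\sigma$, and until the next one, the same argument gives $\widehat P(u)\le e^{\mu[\sigma,u]}\Phi_{u,\sigma}(aI)$. This proves (a) and the first part of (b).

Just before each reset, $\widehat V\ge L/3$. Multiplying the upper bounds on the $J$ successive intervals that end at a reset proves the rest of (b).

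Between atoms,
$$\tfrac d{du}\log\det\widehat P=2\operatorname{tr}A_{\bar\theta}+\operatorname{tr}(\widehat P^{-1}Q_{\bar\theta})-\operatorname{tr}(\widehat PG_{\bar\theta}).$$
At an atom, $\log\det\widehat P$ increases by at most $n\mu\{u\}$. Since $\widehat P\ge aI$, we obtain (c) with $G_{\bar\theta}$ in place of $G_\theta$. The two integrands differ by $\lesssim\dot\mu$, so (c) follows.

An atom without a change of $\bar\theta$ ends a run of length $\gtrsim1/\widehat\omega$. Its mass is therefore $\lesssim\epsilon\int\widehat\omega^2$, the integral being over that run. These runs are disjoint, and all but at most one lie in $(s,t]$. With (5), this gives
$$\mu\lesssim\epsilon\int_s^t\widehat\omega^2du+\epsilon\overline V(1+N).$$
Now $\widehat\omega^2\lesssim\overline V^{k_0}+\overline V\operatorname{tr}(\widehat PG_{\bar\theta})$. The version of (c) with $G_{\bar\theta}$ yields
$$\mu\lesssim\epsilon\overline V^{k_0}(1+N)+\epsilon\overline V\mu.$$
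The last term is $o(1)\mu$ and can be absorbed. Finally, $\epsilon L^{k_0}=L^{-\beta}$. □

By (d) and (2), for each fixed $k\geq0$,
$$\mathbb E[(1+N)^ke^{k\mu}\mid\mathcal F_s]\lesssim1,\qquad\mathbb E[e^{k\mu}-1\mid\mathcal F_s]=o(1).\tag{11}$$

For all $s\le t$, define
$$\Lambda(t,s)=\exp\Big(\mu(s,t]-\int_s^t\frac{q\,du}{\widehat V(u)}\Big),\qquad\Pi(t,s)=\Big(\frac{3L}{2a}\Big)^{J(s,t)}.$$
The first factor measures contraction, and the second is the cost of the resets. The next lemma shows that contraction prevails.

**Lemma 4.5.** *Fix $k\in(1,m_*]$. Then $\sup_t\mathbb E\widehat V(t)^k\lesssim1$. There is $\eta>0$, independent of $\epsilon$, such that for $s\le t$ and $\iota\in\{1,2\}$,*
$$\mathbb E\big[\Lambda(t,s)^\iota\,\Pi(t,s)\,\widehat V(t)^k\mid\mathcal F_s\big]\lesssim e^{-\eta(t-s)}\widehat V(s)^k.$$

*Proof.* Take $t=s+\tau$ and keep the notation of Lemma 4.4. By Jensen's inequality, $\mathbb E[\xi_s^k\mid\mathcal F_s]\le\rho_1$ for some $\rho_1\in(0,1)$. By (8) and Lemma 4.4(a),(b), there is a constant $c_2$ with
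$$\widehat V(t)^k\le e^{k\mu}(\xi_s^kU^k+c_2).$$
With (11), iteration gives the moment bound.

Let $H\ge1$ be a constant. If $J\ge1$, Lemma 4.4(b) and $k>1$ give
$$\Pi\le\Big(\frac{3L}{2a}\Big(\frac{c_1}L\Big)^k\Big)^J(e^\mu U)^k=o(1)\,(e^\mu U)^k,$$
and also $\widehat V(t)^k+H\lesssim He^{k\mu}$. So, whatever the value of $J$,
$$\Pi\,(\widehat V(t)^k+H)\le e^{2k\mu}\big((\xi_s^k+o(1))U^k+c_2+H\big).$$

By Lemma 4.4(a), $\int_s^tq/\widehat V\ge\lambda_0e^{-\mu}/U\ge\lambda_0/U-\lambda_0\mu$ for a constant $\lambda_0>0$. Using (11), we obtain
$$\frac{\mathbb E[\Lambda^\iota\Pi\,(\widehat V(t)^k+H)\mid\mathcal F_s]}{U^k+H}\le(1+o(1))\,e^{-\lambda_0/U}\,\frac{\rho_1U^k+c_2+H}{U^k+H}.$$

Choose $U_0$ with $c_2\le\frac12(1-\rho_1)U_0^k$. Apart from the factor $1+o(1)$, the right side is at most
$$e^{-\lambda_0/U_0}(1+c_2/H)\quad\text{if }U\le U_0,\qquad\frac{\frac12(1+\rho_1)U_0^k+H}{U_0^k+H}\quad\text{if }U\ge U_0.$$
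Choose $H$ so that both numbers are below $1$, and then take $\epsilon$ small.

Since $\Lambda$ and $\Pi$ are multiplicative, this contraction can be iterated over intervals of length $\tau$. A last incomplete interval costs a constant factor, by the same bounds with $\xi_s$ replaced by a constant. □

Let $P^\circ$ solve (1), except that it is set back to $aI$ at each reset. Then $P^\circ\le P$ by Lemma 4.1. Put
$$\Theta=\sup_t\mathbb E\widehat V(t)^{3k_0}.$$

**Lemma 4.6.** *There is an adapted process $r\ge0$ such that $|\widetilde P-P^\circ|_{\widehat P}\lesssim r+\epsilon\widehat V$ and*
$$r(t)\le\Lambda(t,s)r(s)+e^{\mu(s,t]}-1\qquad(s\le t).\tag{12}$$
*Moreover, $\mathbb E[\widehat V(j\tau)^{k_0}r(j\tau)^2]\lesssim\epsilon^2\Theta$ for all integers $j\ge0$.*

*Proof.* Define $r$ by $r(0-)=0$, by $\dot r=(1+r)\dot\mu-qr/\widehat V$ between atoms, and by $1+r(t)=e^{\mu\{t\}}(1+r(t-))$ at atoms. This equation is affine, with homogeneous solution $\Lambda$. Its solution started from zero at time $s$ is at most $e^{\mu(s,t]}-1$. This gives (12).

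We use (6), (9) and $q\widehat P/\widehat V\le Q_\theta$. For $\lambda=1+r$,
$$\tfrac d{dt}(\lambda\widehat P)\ge\lambda R(\widehat P,\theta)-rQ_\theta\ge R(\lambda\widehat P,\theta).$$
For $\lambda=1/(1+r)$,
$$\tfrac d{dt}(\lambda\widehat P)\le\lambda R(\widehat P,\theta)+\lambda(1-\lambda)Q_\theta\le R(\lambda\widehat P,\theta).$$
Lemma 4.1 and (10) give $(1+r)^{-1}\widehat P\le P^\circ\le(1+r)\widehat P$. The first claim follows.

Write $\mu_l=\mu((l-1)\tau,l\tau]$. By (12),
$$r(j\tau)\le\Lambda(j\tau,0)r(0)+\sum_{l=1}^j\Lambda(j\tau,l\tau)(e^{\mu_l}-1),\qquad r(0)\lesssim\epsilon.$$
Lemma 4.5 with $\iota=2$, followed by Lemma 4.4(a),(d) and (11), gives
$$\begin{aligned}
\mathbb E\big[\widehat V(j\tau)^{k_0}\Lambda(j\tau,l\tau)^2(e^{\mu_l}-1)^2\big]
&\lesssim e^{-\eta(j-l)\tau}\,\mathbb E\big[\widehat V(l\tau)^{k_0}\mu_l^2e^{2\mu_l}\big]\\
&\lesssim e^{-\eta(j-l)\tau}\epsilon^2\Theta .
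\end{aligned}$$
The term containing $r(0)$ is bounded in the same way. Minkowski's inequality concludes the proof. □

### 4.3 Error derivation for the filtered trajectories

For any gain $\widetilde K$, let $\Psi(t,s)$ be the transition matrix of $\widetilde A=A_\theta-\widetilde KC_\theta$. Let $\Sigma$ be the covariance of $x-\widetilde x$ given the path of $\theta$.

**Lemma 4.7.** *Given $\theta$, the second moment matrix of $\widehat x-\widetilde x$ is $\Sigma-P$. On any interval where $\dot X=R(X,\theta)$,*
$$\tfrac d{dt}(\Sigma-X)=\widetilde A(\Sigma-X)+(\Sigma-X)\widetilde A'+(\widetilde K-K_X)W_\theta(\widetilde K-K_X)'.\tag{13}$$

*Proof.* Given $\theta$, the KBF error is orthogonal to every affine functional of the past observations, and so to $\widehat x-\widetilde x$. For (13), subtract (7) from $\dot\Sigma=\widetilde A\Sigma+\Sigma\widetilde A'+Q_\theta+\widetilde KW_\theta\widetilde K'$. □

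Thus $\mathbb E|\widehat x-\widetilde x|^2$ is also the excess of the mean square estimation error over that of the KBF. In both theorems below we take $\epsilon=\max(\delta,cM^{-1/d})$, with $c$ so large that $\#\mathcal T_i\le M$.

**Theorem 4.8.** *Under Assumption 2.1, for each $T>0$ there is a constant $c$ with the following property. For all $M\ge1$ and $\delta>0$, some table filter of size $M$ and clock step $\delta$ satisfies*
$$\mathbb E\sup_{t\le T}|\widehat x(t)-\widetilde x(t)|^2\le c\,(M^{-2/d}+\delta^2).$$

*Proof.* If $\epsilon>t_0$, use the zero gain, whose error is bounded by a constant. Otherwise use the finite-horizon table. The difference $z=\widehat x-\widetilde x$ solves
$$dz=\widetilde Az\,dt+(K-\widetilde K)\big(C_\theta(x-\widehat x)\,dt+D_\theta\,dv\big),\qquad z(0)=0.$$
Here $\widetilde A$ and $P$ are bounded. Given $\theta$, Doob's inequality, Gronwall's lemma and Lemma 4.3 yield
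$$\mathbb E\big[\sup_{t\le T}|z|^2\mid\theta\big]\lesssim\epsilon^2(1+N(0,T))^2.$$
Take expectations and use (2). □

**Theorem 4.9.** *Suppose that Assumptions 2.1 and 2.2 hold, with order $m\ge1$. There are $c,\chi>0$ such that, for all large $M$ and small $\delta$, some table filter of size $M$ and clock step $\delta$ satisfies*
$$\sup_{t\ge0}\mathbb E|\widehat x(t)-\widetilde x(t)|^2\le c\,(M^{-1/d}+\delta)^\chi .$$
*One can take $\chi=2$ if $m\ge3$, and $\chi>m-1$ if $m<3$.*

*Proof.* Take $m_*>m$ from Proposition 4.2(i), and use the infinite-horizon table.

*Step 1: stability.* By (7) and (9),
$$\tfrac d{dt}\widehat P\ge\widetilde A\widehat P+\widehat P\widetilde A'+(q/\widehat V-\dot\mu)\widehat P.$$
Hence $Y(t)=\Lambda(t,s)\Pi(t,s)\widehat P(t)$ satisfies $\dot Y\ge\widetilde AY+Y\widetilde A'$. Its jumps are nonnegative, by (10) at a rounding and by $\widehat P(t-)\le\frac{3L}{2a}\widehat P(t)$ at a reset. So $\Psi(t,s)\widehat P(s)\Psi(t,s)'\le Y(t)$. Lemma 4.5 with $k=1+\beta$ gives
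$$\mathbb E\big[\|\Psi(t,s)\widehat P(s)^{1/2}\|^2\mid\mathcal F_s\big]\lesssim e^{-\eta(t-s)}\widehat V(s)^{1+\beta}.\tag{14}$$

*Step 2: decomposition.* Put $\Delta=\widetilde P-P^\circ$. Since $P^\circ\le P$, equation (13) with $X=P^\circ$ gives
$$\Sigma(t)-P(t)\le\int_0^t\Psi(t,s)\,\Delta G_\theta\Delta\,\Psi(t,s)'\,ds+\sum_{\sigma\le t}\Psi(t,\sigma)\big(P^\circ(\sigma-)-aI\big)\Psi(t,\sigma)',$$
where $\sigma$ runs over the resets. We bound the expected trace of both terms on each block $(j\tau,(j+1)\tau]$. The symbols $U,\mu,N,J$ of Lemma 4.4 now refer to this block.

*Step 3: the integral.* The trace of the integrand is at most
$$\|\Psi(t,s)\widehat P^{1/2}\|^2\,|\Delta|_{\widehat P}^2\,\operatorname{tr}(\widehat PG_\theta).$$
By (14) and Lemma 4.6, the block contributes at most a constant times
$$e^{-\eta(t-j\tau)}\,\mathbb E\int_{j\tau}^{(j+1)\tau}\widehat V^{1+\beta}(r+\epsilon\widehat V)^2\operatorname{tr}(\widehat PG_\theta)\,ds.$$
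Use Lemma 4.4, (12) and $U^{1+\beta}(1+\log U)\lesssim U^{k_0}$. They bound the last integral by a constant times
$$U^{k_0}\big(r(j\tau)^2+\epsilon^2U^{2k_0}\big)(1+N)^2e^{c\mu}.$$
By (11) and Lemma 4.6, its expectation is $\lesssim\epsilon^2\Theta$.

*Step 4: the resets.* Resets occur on the clock, so (14) can be applied at each possible reset time. There $aI\le\widehat P\le cI$. Also $\|P^\circ(\sigma-)\|\lesssim V(P(j\tau))$ on the block. The block therefore contributes
$$\lesssim e^{-\eta(t-j\tau)}\,\mathbb E[V(P(j\tau))J].$$
If $J\ge1$ and $L$ is large, Lemma 4.4(b) gives
$$J\le(L/c_1)^{(J-1)(m_*-1)}\le(c_1e^\mu U/L)^{m_*-1}.$$
The $m_*$-th moments of $V(P(j\tau))$ and $U$ are bounded, by Proposition 4.2(i) and Lemma 4.5. So (11) and Hölder's inequality give $\mathbb E[V(P(j\tau))J]\lesssim L^{1-m_*}$.

*Step 5: conclusion.* Since $\widehat V\le3L/2$, Lemma 4.5 gives $\Theta\lesssim L^{(3k_0-m_*)_+}$. Summing over the blocks,
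$$\sup_t\mathbb E|\widehat x(t)-\widetilde x(t)|^2\lesssim\epsilon^2L^{(3+6\beta-m_*)_+}+L^{1-m_*}\lesssim\epsilon^\chi,$$
where
$$\chi=\min\Big(2-(3+6\beta-m_*)_+,\ \frac{m_*-1}{1+3\beta}\Big).$$
If $m\ge3$, then $m_*>3$ and $\chi=2$ for small $\beta$. If $m<3$, then $\chi\to\min(2,m_*-1)>m-1$ as $\beta\to0$. □

Proposition 4.2 and the optimality of the KBF now give the following.

**Corollary 4.10.** *Let $\mathcal S$ be finite, $p_0>0$ and $Q_i>0$ for all $i$.*

*(i) Let $\theta$ be an irreducible Markov chain. Some table filter has bounded mean square estimation error on $[0,\infty)$ if and only if the KBF does. In that case the bound of Theorem 4.9 holds with some $\chi>0$. It holds with $\chi=2$ if $\sup_t\mathbb E\|P(t)\|^3<\infty$.*

*(ii) If every pair $(C_i,A_i)$ is observable, the bound holds with $\chi=2$ for arbitrary sojourn laws.*

Part (ii) covers the magnetic suspension system of [5]. It gives the error $O(M^{-1/3}+\delta^2)$ for all times, although that system is not mean square stable.

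## 5 Optimality and examples

### 5.1 Lower bound

The bound in $M$ holds for a class larger than that of table filters. Say that a gain has *$M$ branches* if the following holds for each $k\ge1$. On the event $\{S_k>\delta\}$, its restriction to $[T_k+\delta,T_{k+1})$ is one of $M$ functions of time. These functions may depend measurably on $k$, $T_k$ and $\theta(T_k)$. The choice among them may depend on the whole history.

A table filter of size $M$ has $M$ branches, because it starts a new entry at the first clock time at or after $T_k$. The scheme of [5] is also of this type, with $M$ bounding the number of stored solutions at each level of its tree.

**Lemma 5.1.** *For each $T$ and every gain $\widetilde K$,*
$$\operatorname{tr}(\Sigma(T)-P(T))\gtrsim\min\Big(1,\int_0^T\|\widetilde K-K\|^2dt\Big),$$
*with a constant independent of $\widetilde K$ and of the path of $\theta$.*

*Proof.* Put $\psi=\operatorname{tr}(\Sigma-P)$ and $g=\|\widetilde K-K\|$. Since $K$ is bounded on $[0,T]$ and $\Sigma\ge P$, (13) and Young's inequality give
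$$\dot\psi\ge-c(1+g)\psi+c'g^2\ge-c_3\psi(1+\psi)+c_4g^2 .$$
Thus $f=\psi/(1+\psi)$ satisfies $\dot f\ge-c_3f+c_4g^2(1-f)^2$. If $f$ reaches $1/2$, then $f(T)\ge e^{-c_3T}/2$. Otherwise $f(T)\ge\frac14c_4e^{-c_3T}\int_0^Tg^2dt$. □

**Theorem 5.2.** *Suppose $\mathbb P(\theta(0)=1)>0$. For $(i,j)=(1,2)$ and $(2,1)$, suppose that the measure*
$$\mathbb P(S_{k+1}\in\cdot\,,\ \theta(T_{k+1})=j\mid\theta(T_k)=i)$$
*has a positive continuous density on an interval $(0,u_1)$. Fix all dimensions, $p_0$, the matrices $D_i$ and the other modes.*

*For Lebesgue-almost every $(A_i,C_i,E_i)_{i=1,2}$ and every $T>0$, there are $c,\delta_0>0$ such that, for all $M\ge1$ and $\delta\le\delta_0$:*

*(i) every gain with $M$ branches satisfies $\mathbb E|\widehat x(T)-\widetilde x(T)|^2\ge cM^{-2/d}$;*

*(ii) every table filter of size $M$ satisfies $\mathbb E|\widehat x(T)-\widetilde x(T)|^2\ge c(M^{-2/d}+\delta^2)$.*

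*Proof.* *Step 1: the jump times move $P$ in all directions.* Let $H(t_1,\dots,t_{d+1})$ be the value of $P(t_{d+1})$ when the mode starts at $1$ and alternates between $1$ and $2$ at the times $0<t_1<\dots<t_{d+1}$. Its Jacobian determinant in $(t_1,\dots,t_d)$ is real analytic in the times and the matrices.

Take $C_1=C_2=0$, $A_1=A_2=\operatorname{diag}(2,4,\dots,2^n)$, $Q_2=0$, and $Q_1$ with all entries equal to $1$. Then
$$\frac{\partial H_{ij}}{\partial t_l}=(-1)^{l-1}\exp\big((2^i+2^j)(t_{d+1}-t_l)\big).$$
The $d$ numbers $2^i+2^j$, $i\le j$, are distinct. A nonzero combination of $d$ distinct real exponentials has at most $d-1$ zeros, so this determinant is nonzero.

By analyticity, for almost every system the determinant is nonzero on a dense open set of times. For almost every system, both pairs $(C_i,A_i)$ are also observable and $R(p_0,1)C_1'\ne0$. Fix such a system.

Put $u=\min(T,u_1)/4$. Choose a small closed box $\mathcal U$ of increasing times in $(0,2u)$ on which $(H,t_{d+1})$ is a diffeomorphism. Take $\delta_0$ smaller than $u$ and than $\min_{\mathcal U}(t_{d+1}-t_d)$.

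Consider the event that $\theta$ alternates as above and $S_{d+2}>2u$. On this event, the law of $(T_1,\dots,T_{d+1})$ dominates a positive multiple of Lebesgue measure on $\mathcal U$.

*Step 2: the future gain determines $P$.* Let $i$ be the mode after $d+1$ jumps, and put $\mathcal K_p(s)=\phi_i(p,s)C_i'W_i^{-1}$. We claim that, for $p,\bar p\ge0$ in a bounded set,
$$\|p-\bar p\|\lesssim\varrho:=\|\mathcal K_p-\mathcal K_{\bar p}\|_{L^2[u,2u]}.\tag{15}$$
The difference $X=\phi_i(p,\cdot)-\phi_i(\bar p,\cdot)$ solves
$$\dot X=A_iX+XA_i'-XG_i\phi_i(p,\cdot)-\phi_i(\bar p,\cdot)G_iX.$$
The last two terms are $O(\varrho)$ in $L^2[u,2u]$. Hence $X(u+s)=e^{A_is}X(u)e^{A_i's}+O(\varrho)$ for $0\le s\le u$. Multiplying on the right by $C_i'$ and on the left by $e^{-A_is}$ gives
$$\int_0^u\|X(u)e^{A_i's}C_i'\|^2ds\lesssim\varrho^2.$$
The observability Gramian is invertible, so $\|X(u)\|\lesssim\varrho$. Gronwall's lemma applied backward gives (15).

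*Step 3: counting.* Fix $t_{d+1}$. On $[t_{d+1}+u,t_{d+1}+2u]$, the gain $\widetilde K$ is one of $M$ given functions, while $K$ is the translate of $\mathcal K_H$. By (15), the values of $H$ for which $K$ is within $L^2$ distance $\ell$ of one such function form a set of diameter $\lesssim\ell$.

The times $(t_1,\dots,t_d)$ for which some branch is that close thus have measure $\lesssim M\ell^d$. For $\ell=cM^{-1/d}$ with $c$ small, they fill at most half of the section of $\mathcal U$. So $\int_0^T\|\widetilde K-K\|^2dt\ge\ell^2$ with probability bounded below. Lemmas 4.7 and 5.1 give (i).

*Step 4: the clock.* With positive probability, $\theta=1$ on a fixed short interval starting at $0$. On it, some entry of $K$ has derivative bounded away from zero, because $R(p_0,1)C_1'\neq0$. A table gain is then constant on each clock cell, so each cell contributes $\gtrsim\delta^3$ to $\int\|\widetilde K-K\|^2dt$. Lemma 5.1 gives the lower bound $c\delta^2$, which together with (i) proves (ii). □

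Suppose that $\mathcal S$ is finite, $p_0>0$ and $w$ has dimension at least $n$. Then almost every system also satisfies the hypotheses of Corollary 4.10(ii). For chains as in Theorem 5.2, the best error uniform in time is therefore of exact order $M^{-2/d}+\delta^2$.

### 5.2 Sharpness of the hypotheses

**Example 5.3 (the exponent $m-1$ and the threshold $m=3$).** Let $n=1$, $D_i=E_i=p_0=1$ and $\alpha>1$. Two modes alternate, starting with mode 1.

- In mode 1, $A_1=1/2$, $C_1=0$, and the sojourn is exponential with rate $\alpha$.
- In mode 2, $A_2=0$, $C_2=1$, and $F_2(u)=1/\log(e/u)$ for $0<u\le1$.

*Assumption 2.2 holds with every order $m<\alpha$. For all small $\delta$, every table filter, whatever its size, satisfies*
$$\sup_t\mathbb E|\widehat x(t)-\widetilde x(t)|^2\gtrsim\delta^{\alpha-1}/\log^2(1/\delta).$$

*Proof.* Always $\dot P\le P+1$, so $\xi_t\le2e^\tau$. A stretch of length $u\le1$ in mode 2 brings $P$ below $\coth u\le1+1/u$.

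Given $\mathcal F_t$, the chain visits mode 1 during $[t,t+1]$. Such a stretch is therefore missing from $[t,t+\tau]$ with probability at most $e^{-\alpha(\tau-2)}+F_2(u)$. Hence
$$\mathbb E[\xi_t^m\mid\mathcal F_t]\le(2e^\tau)^m\big(e^{-\alpha(\tau-2)}+F_2(u)\big)+\big(e^\tau(2+1/u)/\kappa\big)^m.$$
Choosing $\tau$, then $u$, then $\kappa$ makes this less than $1$.

Put $t_*=\log(1/\delta)$. Consider the event on which $T_1\in[t_*,t_*+1]$ lies in the first half of a clock cell, $S_2\in[\delta/4,\delta/2]$, and $S_3>2$. Its probability is $\gtrsim\delta^\alpha/\log^2(1/\delta)$.

On $[T_1,T_2)$, the gain $\widetilde K$ is constant. Meanwhile $K=P$ is of order $1/\delta$, with $\dot P=1-P^2\le-c\delta^{-2}$. By (13), $Z=\Sigma-P$ satisfies
$$\dot Z=-2\widetilde KZ+(\widetilde K-P)^2.$$
If $\widetilde K\le2P(T_1)$, then $Z(T_2)\gtrsim\int_{T_1}^{T_2}(\widetilde K-P)^2dt\gtrsim1/\delta$. Otherwise $Z(T_2)\ge\frac18\widetilde K(1-e^{-2\widetilde KS_2})\gtrsim1/\delta$.

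In mode 1, $Z$ does not decrease. So $Z(t_*+2)\gtrsim1/\delta$ on the event, which proves the claim. □

Letting $\alpha\downarrow m$ shows that no exponent larger than $m-1$ is valid for all systems of order $m$.

**Example 5.4 (a bounded KBF is not enough).** Let $\theta$ start in mode 1 and jump at rate $4$ to the absorbing mode 2. Take $E_i=I_2$, $D_i=1$ and
$$A_1=\begin{pmatrix}2&0\\0&1\end{pmatrix},\quad C_1=0,\qquad A_2=-I_2,\quad C_2=(0\ \ 1),\qquad p_0=\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$

*The KBF has bounded mean square error. Yet every bounded gain, and hence every table filter, satisfies*
$$\liminf_{t\to\infty}\mathbb E|\widehat x(t)-\widetilde x(t)|^2\ge\tfrac45(e^{-1}-e^{-2}).$$

*Proof.* In mode 1,
$$P_{11}(s)=\tfrac94e^{4s}-\tfrac14,\qquad P_{12}(s)=e^{3s},\qquad P_{22}(s)=\tfrac52e^{2s}-\tfrac12.$$
Thus $\mathbb E\|P(t)\|\lesssim1+\int_0^te^{-4s}e^{4s}e^{-2(t-s)}ds\lesssim1$.

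Suppose that the jump occurs at $s=t-u$, with $u\in[1/2,1]$. For a bounded gain, the first row of $\Psi(t,s)$ is $(e^{-u},O(1))$. Since $\Sigma(t)\ge\Psi(t,s)P(s)\Psi(t,s)'$,
$$\Sigma_{11}(t)\ge e^{-2u}P_{11}(s)-O(e^{3s}).$$

On the other hand, $(y(t)-y(s))/(1-e^{-u})$ estimates $x_2(s)$. Its error has bounded variance and is independent of the past at time $s$. Correct $\widehat x_1(s)$ using this estimate and the regression coefficient $P_{12}(s)/P_{22}(s)=O(e^s)$. By optimality of the KBF,
$$P_{11}(t)\le e^{-2u}\big(P_{11}-P_{12}^2/P_{22}\big)(s)+O(e^{2s}).$$
Hence $\Sigma_{11}(t)-P_{11}(t)\ge\frac25e^{-2u}e^{4s}-O(e^{3s})$. Integrate against $4e^{-4s}ds$ over $[t-1,t-\frac12]$ and let $t\to\infty$. □

## 6 Conclusion

For almost every system, the least mean square error of a table filter is of order $M^{-2/d}+\delta^2$. On a finite horizon the upper bound needs only Assumption 2.1. On the infinite horizon it holds under detectability of order three, and that order cannot be lowered in general. For irreducible Markov chains with nondegenerate noise, finite tables converge uniformly in time whenever the KBF has bounded mean square error.

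Three questions are not settled here.

1. For $m<3$, Example 5.3 concerns the clock step and uses a non-exponential sojourn law. The best exponent in $M$ alone, or for Markov chains alone, may be larger.
2. For irreducible semi-Markov chains, we do not know whether a bounded KBF suffices for uniform convergence.
3. Our infinite-horizon proof requires $Q_i\ge qI$, and we have not weakened this to controllability.

The constants have not been optimized, and the tables have not been tested numerically.
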